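\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{A Short Proof of the Buci\'c--Montgomery Cycle Decomposition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2022, Buci\'c and Montgomery proved that every graph on $n$ vertices has a decomposition into $O(n\log^\star n)$ cycles and edges. We give a short proof of this theorem, whose only outside ingredients are Lov\'asz's theorem on path and cycle decompositions, Hall's theorem and Hoeffding's inequality.
\end{abstract}

\section{Introduction}

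How many cycles does it take to partition the edges of a graph? Such a partition exists only when all degrees are even, so in general one also allows single edges as parts. A tree on $n$ vertices then needs $n-1$ parts, and Erd\H{o}s and Gallai (see \cite{EGP}) proposed that this is the worst case up to a constant factor.

\begin{conj}\label{conj:EG}
Every graph on $n$ vertices has a decomposition into $O(n)$ cycles and edges.
\end{conj}

\textbf{Paths and covers.} Two relaxations of the problem were settled long ago. Lov\'asz \cite{Lovasz} showed that $n/2$ parts suffice if paths are allowed as well as cycles. Pyber \cite{Pyber} showed that $n-1$ cycles and edges suffice if they may overlap.

\textbf{General bounds.} Greedily removing longest cycles gives the bound $O(n\log n)$. Conlon, Fox and Sudakov \cite{CFS} lowered this to $O(n\log\log n)$, and Buci\'c and Montgomery \cite{BM} then proved the following, where $\log^\star$ denotes the iterated logarithm.

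\begin{theorem}\label{thm:main}
Every graph on $n$ vertices has a decomposition into $O(n\log^\star n)$ cycles and edges.
\end{theorem}

Conjecture~\ref{conj:EG} itself has now been proved in preprints of OpenAI \cite{OpenAI} and of Kim \cite{Kim}, but neither offers a short route to Theorem~\ref{thm:main}. Kim uses as a black box the main intermediate result of \cite{BM}, from which Theorem~\ref{thm:main} quickly follows. The proof in \cite{OpenAI} extends the routing method of \cite{BM} and combines it with an induction on quotient graphs across many scales.

The purpose of this paper is to give a short and elementary proof of Theorem~\ref{thm:main}. We keep the plan of \cite{CFS,BM}: split the graph into expanders, decompose most of each expander into paths, and close these paths into cycles through a random set of vertices. Nearly all the work in \cite{BM} goes into the last step. It uses a sprinkling argument, a structural dichotomy for neighbourhoods, a partition of one expander into many, the Aharoni--Haxell theorem \cite{AH}, and a sparse skeleton modelled on a random graph. We need none of these. The main reason is that we measure the expansion of a set by counting the vertices \emph{inside} it which have many neighbours outside it. With this definition, a single union bound shows that expansion survives random sampling of the vertices (Lemma~\ref{lem:reservoirs}).

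\section{Preliminaries}

\subsection{Notation}
Graphs are finite and simple, and a \emph{decomposition} of a graph is a collection of subgraphs partitioning its edges. For $X\subseteq V(G)$, let $\Gamma(X)$ be the set of all vertices with a neighbour in $X$, and let $N_G(X)=\Gamma(X)\setminus X$. The ball $B^i_G(X)$ consists of the vertices within distance $i$ of $X$. For a subgraph $F\subseteq G$, we write $\Delta(F)$ for its maximum degree and $G-F$ for $G$ with the edges of $F$ deleted. Logarithms are to base two, and $\log^\star n$ is the number of applications of $\log$ needed to bring $n$ down to at most $1$.

\subsection{Proof sketch}\label{sec:sketch}
As in \cite{BM}, the heart of the matter is the following statement. It is proved there with $6n$ cycles and $O(n\log^{274}n)$ edges.

\begin{theorem}\label{thm:polylog}
Every graph on $n$ vertices has a decomposition into at most $10n$ cycles and $O(n\log^{19}n)$ edges.
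\end{theorem}

Once its long cycles are removed, a graph of average degree $d$ falls into pieces with $O(d)$ vertices. Applying Theorem~\ref{thm:polylog} to the pieces lowers the average degree to $O(\log^{19}d)$ at the price of $O(n)$ cycles, and $O(\log^\star n)$ repetitions give Theorem~\ref{thm:main}.

We prove Theorem~\ref{thm:polylog} by induction. A graph which is not an expander splits into two smaller graphs with little overlap, and a few edges. In an expander we set aside two small vertex sets, called \emph{reservoirs}, and a few edges leading into them. We decompose the remaining edges not spanned by the two reservoirs into $O(n)$ paths, each missing one reservoir, and close each path through the reservoir it misses. There are three points to address.

\smallskip
\textbf{i) Expansion into a random set.} We need every set $X$ which is not too large to have many neighbours in a random set $S$, and there are too many sets $X$ for a union bound. Following \cite[Proposition~18]{BM}, we pass to a maximal subset $R\subseteq X$ for which $Y=\Gamma(R)$ is much larger than $R$. The obstacle, pointed out in \cite[Section~2.2]{BM}, is that $Y\cap S$ might lie inside $X$. We therefore look only at the vertices of $Y$ which have many neighbours outside $Y$. This set depends on $R$ alone, it is large by expansion, and the maximality of $R$ forces it to be disjoint from $X$.

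Describing many sets by a few small `fingerprints' goes back to Kleitman and Winston \cite{KW}. For sampling in much denser expanders, unions of neighbourhoods are used in \cite[Section~4]{OpenAI}, and fingerprints are used by DeBiasio \cite{DeBiasio}. Christoph, Hunter and Sudakov \cite{CHS} treat nearly regular sublinear expanders by a different method.

\textbf{ii) Edge disjoint connections.} We join pairs of vertices greedily by short paths, in rounds, in the spirit of Kleinberg and Rubinfeld \cite{KR}. The paths of one round are vertex disjoint. The edges used so far thus form a graph of small maximum degree, whose removal does not harm the reservoir.

\textbf{iii) Unused edges.} The reservoirs may span many edges which no cycle uses. However, they contain at most half of the vertices, so these edges can be left to the induction. Leftover graphs of small order are treated in this way in \cite{OpenAI} as well.

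\subsection{Organisation of the paper}
After stating two standard tools, we find reservoirs in Section~\ref{sec:expansion} and connect pairs of vertices inside them in Section~\ref{sec:paths}. Section~\ref{sec:cycles} contains the proofs of Theorems~\ref{thm:polylog} and~\ref{thm:main}, and Section~\ref{sec:final} some closing comments.

\subsection{Concentration and matchings}

\begin{theorem}[Hoeffding \cite{Hoeffding}]\label{thm:hoeffding}
If $\xi$ is binomial with parameters $m\ge1$ and $p$, and $t\geq 0$, then each of the events $\xi\le pm-t$ and $\xi\ge pm+t$ has probability at most $e^{-2t^2/m}$.
\end{theorem}

We use Hall's theorem in the following form, obtained from the usual one by taking $k$ copies of each vertex of $S$.

\begin{theorem}[Hall \cite{Hall}]\label{thm:hall}
Let $k$ be a positive integer. Suppose that, in a bipartite graph with classes $T$ and $S$, every $X\subseteq T$ has at least $|X|/k$ neighbours. Then one can choose an edge at each vertex of $T$ so that no vertex of $S$ is in more than $k$ chosen edges.
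\end{theorem}

\section{Expanders and reservoirs}\label{sec:expansion}

From here to the end of Section~\ref{sec:general}, we fix an integer $L\ge 200$ and put $D=L^{18}$. The reader should think of $L$ as $\log n$. Our expanders are a variant of the robust sublinear expanders of \cite{BM}, which descend from those of Koml\'os and Szemer\'edi \cite{KS}.

\begin{defn}
For $Y\subseteq V(G)$, let $\partial Y$ be the set of vertices in $Y$ with at least $D$ neighbours outside $Y$. An $n$-vertex graph $G$ is an \emph{expander} if $2\le n\le 2^L$ and $|\partial Y|\ge |Y|/L^2$ for every $Y\subseteq V(G)$ with $|Y|\le 7n/8$.
\end{defn}

Taking $Y$ to be a single vertex shows that an expander has more than $D$ vertices.

\begin{defn}
A set $S$ of vertices in an $n$-vertex expander $G$ is a \emph{reservoir} if $|S|\le n/4$ and
\[
|N_{G-F}(X)\cap S|\ge |X|/L^3
\]
for every $X\subseteq V(G)$ with $|X|\le n/8$ and every $F\subseteq G$ with $\Delta(F)\le L^{15}$.
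\end{defn}

The next lemma is the only place where we use randomness.

\begin{lemma}\label{lem:reservoirs}
Every expander contains two disjoint reservoirs.
\end{lemma}

\begin{proof}
Let $G$ be an $n$-vertex expander. Independently place each vertex in $S_1$, in $S_2$ or in neither, with probabilities $\frac15$, $\frac15$ and $\frac35$. Call a set $R\subseteq V(G)$ \emph{spreading} if $|\Gamma(R)|\ge D|R|$. We claim that, with positive probability, both sets $S\in\{S_1,S_2\}$ satisfy $|S|\le n/4$ and
\begin{equation}\label{eq:sample}
|T\cap S|\ge \frac{|T|}{5}-\frac{|Y|}{L^3}\qquad\text{whenever $R$ is spreading, $Y=\Gamma(R)$ and $T\in\{Y,\partial Y\}$.}
\end{equation}
The inequality is trivial if $T$ is empty. Otherwise, by Theorem~\ref{thm:hoeffding}, it fails for given $S$, $R$ and $T$ with probability at most $e^{-2|Y|/L^6}\le e^{-2L^{12}|R|}\le(100n)^{-|R|}$. Also, $|S|>n/4$ has probability at most $e^{-n/200}$. The claim follows, since $4\sum_{j\ge1}n^j(100n)^{-j}+2e^{-n/200}<1$.

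Fix such an outcome and let $S\in\{S_1,S_2\}$. To see that $S$ is a reservoir, take $X$ with $|X|\le n/8$ and $F$ with $\Delta(F)\le L^{15}$. Let $R$ be a maximal spreading subset of $X$ (the empty set is spreading), and put $Y=\Gamma(R)$ and $U=X\cup Y$. No vertex of $X$ has $D$ or more neighbours outside $Y$, as such a vertex would lie outside $R$ and could be added to it. Hence
\[
\partial U\subseteq\partial Y\subseteq Y\setminus X.
\]
If $|U|\le 7n/8$, then $|\partial Y|\ge|\partial U|\ge |U|/L^2$, and \eqref{eq:sample} gives
\[
|(Y\setminus X)\cap S|\ge|\partial Y\cap S|\ge \frac{|U|}{5L^2}-\frac{|U|}{L^3}\ge\frac{2|U|}{L^3}.
\]
If $|U|>7n/8$, then $|Y|>3n/4$, and \eqref{eq:sample} gives
\[
|(Y\setminus X)\cap S|\ge|Y\cap S|-|X|\ge\frac{3n}{20}-\frac{n}{L^3}-\frac n8\ge\frac{2|U|}{L^3}.
\]
Every vertex of $Y\setminus X$ has a neighbour in $R$, so it lies in $N_{G-F}(X)$ unless an edge of $F$ joins it to $R$. This excludes at most $L^{15}|R|\le |Y|/L^3\le|U|/L^3$ vertices. Thus $|N_{G-F}(X)\cap S|\ge|U|/L^3\ge|X|/L^3$.
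\end{proof}

\section{Finding edge disjoint paths in a reservoir}\label{sec:paths}

We first show that, after a few vertices are deleted from a reservoir, all but a few of the others remain close together. The halving argument in the proof comes from \cite[Proposition~8]{BM}. In this section a path may consist of a single vertex.

\begin{lemma}\label{lem:short}
Let $S$ be a reservoir in an expander $G$, let $F\subseteq G$ have $\Delta(F)\le L^{15}$, and let $Z\subseteq S$. Then there is a set $W$ with $|W|\le 9L^3|Z|$ such that any two vertices of $S\setminus W$ are joined in $H=G[S\setminus Z]-F$ by a path with at most $5L^5$ vertices.
\end{lemma}

\begin{proof}
Let $n=|V(G)|$, $w=2L^3|Z|$ and $r=2L^4$. Every $X\subseteq V(H)$ with $w\le|X|\le n/8$ satisfies $|N_H(X)|\ge|X|/L^3-|Z|\ge|X|/(2L^3)$. Since $(1+1/(2L^3))^r\ge2^L\ge n$, it follows that
\begin{equation}\label{eq:grow}
|B_H^r(X)|>n/8\qquad\text{for every non-empty $X\subseteq V(H)$ with $|X|\ge w$.}
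\end{equation}
Call $v\in V(H)$ \emph{bad} if $|B_H^{(L+1)r}(\{v\})|\le n/8$, and let $W$ consist of $Z$ and the bad vertices. As $|S|\le n/4$, the balls of radius $(L+1)r$ around any two vertices of $S\setminus W$ meet, giving a path with at most $2(L+1)r+1\le5L^5$ vertices. It remains to show that at most $4w=8L^3|Z|$ vertices are bad.

Suppose not, so that in particular $w<n/16$. For $0\le i\le L$ we find a set $X_i$ of at most $2^{L-i}$ bad vertices with $|B_H^{(i+1)r}(X_i)|>n/8$. By \eqref{eq:grow}, the set of all bad vertices serves as $X_0$. Given $X_i$ with $i<L$, split it into two sets of size at most $2^{L-i-1}$. Around one of them, which we call $X_{i+1}$, the ball of radius $(i+1)r$ has more than $n/16>w$ vertices. Applying \eqref{eq:grow} to this ball gives $|B_H^{(i+2)r}(X_{i+1})|>n/8$. In the end $X_L$ is a single bad vertex whose ball of radius $(L+1)r$ has more than $n/8$ vertices, a contradiction.
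\end{proof}

\begin{lemma}\label{lem:route}
Let $S$ be a reservoir in an $n$-vertex expander $G$. Consider a list of at most $n$ pairs from $S\times S$, repetitions allowed, with each vertex in at most $2L^4$ of them. Then the pairs can be joined by edge disjoint paths in $G[S]$, one path for each entry of the list.
\end{lemma}

\begin{proof}
We proceed in $L^{14}$ rounds. At the start of a round, let $F$ be the union of the paths from earlier rounds. For as long as possible, pick a pair not yet joined, and join it by a path in $G[S]-F$ which has at most $5L^5$ vertices and is vertex disjoint from the other paths of this round. All the paths chosen are edge disjoint. Each round raises $\Delta(F)$ by at most $2$, so $\Delta(F)\le L^{15}$ throughout.

Suppose that a round joins $k$ pairs, and let $Z$ be the set of vertices on its paths. Lemma~\ref{lem:short} gives a set $W$ with $|W|\le9L^3\cdot5L^5k=45L^8k$. Since the round could not continue, every pair still waiting has a vertex in $W$, so there are at most $90L^{12}k$ such pairs. Each round therefore joins at least an $L^{-13}$ proportion of the pairs waiting at its start. After the last round, at most $n(1-L^{-13})^{L^{14}}\le2^Le^{-L}<1$ pairs remain.
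\end{proof}

\section{Cycle decompositions}\label{sec:cycles}

\subsection{Paths with few ends at each vertex}

\begin{theorem}[Lov\'asz \cite{Lovasz}]\label{thm:lovasz}
Every graph on $n$ vertices has a decomposition into at most $n/2$ parts, each a path or a cycle.
\end{theorem}

We need the following consequence, which is \cite[Corollary~22]{BM}, and we include a proof.

\begin{corollary}\label{cor:paths}
Every graph on $n$ vertices has a decomposition into at most $n$ paths such that each vertex is an end of at most two of them.
\end{corollary}

\begin{proof}
Attach a new leaf to each vertex of even degree, obtaining a graph with $m$ vertices, all of odd degree. Decompose it by Theorem~\ref{thm:lovasz}. By parity, each of the $m$ vertices is an end of some path. As there are at most $m/2$ parts, all of them are paths and each vertex is an end of exactly one. Now delete the new leaves, discarding any path left without edges. An original vertex becomes an end of at most one further path, namely the one which contained its leaf. Counting ends shows that there are at most $n$ paths.
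\end{proof}

\subsection{Decomposing an expander}

\begin{lemma}\label{lem:expander}
Every $n$-vertex expander $G$ has a decomposition into at most $2n$ cycles, at most $4n$ edges, and one graph with at most $n/2$ vertices.
\end{lemma}

\begin{proof}
Take disjoint reservoirs $S_1$ and $S_2$ by Lemma~\ref{lem:reservoirs}. We first reserve some edges leading into them. Let $i\in\{1,2\}$ and let $F\subseteq G$ have $\Delta(F)\le L^{15}$. Every $X\subseteq V(G)\setminus S_i$ has a subset of size between $|X|/9$ and $n/8$, and so has at least $|X|/(9L^3)\ge|X|/L^4$ neighbours in $S_i$ in the graph $G-F$. By Theorem~\ref{thm:hall}, we can choose an edge of $G-F$ from each vertex outside $S_i$ to $S_i$ so that the chosen edges form a graph of maximum degree at most $L^4$. Do this twice for $i=1$ and twice for $i=2$, each time letting $F$ consist of the edges already chosen, so that $\Delta(F)\le3L^4$. Call the edges chosen for $S_i$ the \emph{$i$-links}. There are at most $4n$ links, all distinct. Each vertex outside $S_i$ is in two $i$-links, and each vertex of $S_i$ is in at most $2L^4$.

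Consider the edges which are not links and do not lie inside $S_1\cup S_2$. Each of them misses $S_1$ or misses $S_2$, so we can partition them into graphs $G_1$ and $G_2$ with $V(G_i)=V(G)\setminus S_i$. For each $i$, decompose $G_i$ into at most $n$ paths by Corollary~\ref{cor:paths}. Extend each path $P$ at both ends by an $i$-link, using no link twice, and let $x_P,y_P\in S_i$ be the vertices reached, which may coincide. No vertex is in more than $2L^4$ of the pairs $(x_P,y_P)$, so Lemma~\ref{lem:route} joins them by edge disjoint paths $Q_P$ in $G[S_i]$. Since $P$ has at least one edge and no vertex in $S_i$, the union of $P$, its two links and $Q_P$ is a cycle.

This gives at most $2n$ edge disjoint cycles which cover $G_1$ and $G_2$. Every uncovered edge is a link or lies inside $S_1\cup S_2$, a set of at most $n/2$ vertices.
\end{proof}

\subsection{Decomposing an arbitrary graph}\label{sec:general}

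The splitting step in the following induction is a version of \cite[Lemma~14]{BM}.

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
Let each cycle in a decomposition cost $L/5$, and each single edge $1/(10D)$. With $L$ fixed, we show by induction on $n$ that every graph $G$ with $1\le n\le2^L$ vertices has a decomposition into cycles and edges of total cost at most
\[
f(n)=n(L+\log n).
\]
As $f(n)\le2Ln$, such a decomposition has at most $10n$ cycles and at most $20L^{19}n$ edges. The theorem then follows by choosing $L=\max\{200,\lceil\log n\rceil\}$.

The case $n=1$ is trivial, so let $n\ge2$. If $G$ is an expander, apply Lemma~\ref{lem:expander}, and then the induction hypothesis to the remaining graph. The total cost is at most
\[
\frac{2Ln}{5}+\frac{4n}{10D}+f(n/2)\le\frac{Ln}{2}+\frac{f(n)}2\le f(n).
\]

Otherwise, there is a set $Y$ of size $n_1\le7n/8$ with $|\partial Y|<n_1/L^2$. Let $G_1=G[Y]$, and let $G_2$ be the subgraph of $G-G_1$ induced by $(V(G)\setminus Y)\cup\partial Y$, which has $n_2=n-n_1+|\partial Y|<n$ vertices. An edge in neither graph joins $Y\setminus\partial Y$ to $V(G)\setminus Y$, so there are at most $Dn_1$ such edges. Take them as single edges, and apply the induction hypothesis to $G_1$ and $G_2$. Since $\log n_1\le\log n-1/6$, the total cost is at most
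\[
f(n_1)+f(n_2)+\frac{n_1}{10}\le(n+|\partial Y|)(L+\log n)-\frac{n_1}{6}+\frac{n_1}{10}\le f(n)+\frac{2n_1}{L}-\frac{n_1}{15}\le f(n).\qedhere
\]
\end{proof}

\subsection{Graphs without long cycles}

The next lemma is a standard consequence of depth first search; a related statement appears in \cite[Section~3]{Kim}.

\begin{lemma}\label{lem:dfs}
Let $2\le d\le n$ be integers. Every $n$-vertex graph with no cycle longer than $d$ has a decomposition into at most $3n/d$ graphs, each with at most $2d$ vertices.
\end{lemma}

\begin{proof}
Run a depth first search with a stack. At each step, push an unvisited neighbour of the top vertex if there is one, and otherwise pop the top vertex; when the stack is empty, push any unvisited vertex. There are $2n$ steps, and the stack always forms a path. Let the \emph{window} after a step be the set of the top $d$ vertices of the stack, or the whole stack if it is shorter.

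Let $uv$ be an edge, with $u$ pushed before $v$. The vertex $u$ cannot be popped while $v$ is unvisited, so it is on the stack just after $v$ is pushed. It is then in the window, as otherwise $uv$ would close a cycle longer than $d$. Thus every edge lies inside some window.

Divide the steps into $\lceil2n/d\rceil\le3n/d$ runs of at most $d$ consecutive steps. A step brings at most one vertex into the window, so the windows of one run together contain at most $2d$ vertices. Assigning each edge to a run with a window containing it gives the decomposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:step}
Let $2\le d\le n$ be integers. Every $n$-vertex graph with at most $dn$ edges has a decomposition into at most $61n$ cycles and $O(n\log^{19}d)$ edges.
\end{lemma}

\begin{proof}
Remove cycles longer than $d$ until none is left, which takes at most $n$ cycles. Decompose the rest by Lemma~\ref{lem:dfs}. By Theorem~\ref{thm:polylog}, each of the at most $3n/d$ pieces has a decomposition into at most $20d$ cycles and $O(d\log^{19}d)$ edges.
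\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Say that an $n$-vertex graph with $m$ edges has \emph{density} $\lceil m/n\rceil$, which is at most $n$. Choose an absolute constant $d_0\ge2$ such that, for every $d\ge d_0$, removing the cycles given by Lemma~\ref{lem:step} from a graph of density $d$ leaves density at most $\log^{20}d$, and also $\log^{20}(\log^{20}d)\le\log d$.

Starting from any $n$-vertex graph, remove cycles in this way for as long as the density is at least $d_0$. Two consecutive applications take the density from $d$ to at most $\log d$, so there are at most $2\log^\star n$ applications. We obtain a decomposition into at most $122n\log^\star n$ cycles and at most $d_0n$ edges.
\end{proof}

\section{Concluding remarks}\label{sec:final}

\textbf{The linear bound.} Our argument does not recover the $O(n)$ bound of \cite{Kim,OpenAI}. Lemma~\ref{lem:expander} creates only linearly many single edges, so the logarithmic factor in Theorem~\ref{thm:polylog} comes from the edges discarded when a graph that is not an expander is split. This is the bottleneck already identified in \cite[Section~6]{BM}. However, Theorem~\ref{thm:polylog} is, up to the constants, one of the results from \cite{BM} on which Kim's proof rests, so the argument here also gives a short proof of that input.

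\textbf{Reservoirs.} Lemma~\ref{lem:reservoirs} assumes neither regularity nor a bound on the maximum degree, and its conclusion holds for all graphs $F$ of small maximum degree at once. The second feature is what allows a reservoir to be reused greedily, and it may help in other problems which call for many edge disjoint connections through one set of vertices.

\begin{thebibliography}{99}

\bibitem{AH} R.~Aharoni and P.~Haxell. Hall's theorem for hypergraphs. \emph{J. Graph Theory}, 35(2):83--88, 2000.

\bibitem{BM} M.~Buci\'c and R.~Montgomery. Towards the Erd\H{o}s--Gallai cycle decomposition conjecture. \emph{Adv. Math.}, 437:109434, 2024. arXiv:2211.07689.

\bibitem{CHS} M.~Christoph, Z.~Hunter, and B.~Sudakov. Thinning and sprinkling: from robust sampling to almost Hamiltonicity. \emph{Preprint arXiv:2609.30165}, 2026.

\bibitem{CFS} D.~Conlon, J.~Fox, and B.~Sudakov. Cycle packing. \emph{Random Struct. Algorithms}, 45(4):608--626, 2014.

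\bibitem{DeBiasio} L.~DeBiasio. Inheritance of expansion and oriented Hamilton cycles in robust expanders: a regularity-free proof. \emph{Preprint arXiv:2610.09072}, 2026.

\bibitem{EGP} P.~Erd\H{o}s, A.~W. Goodman, and L.~P\'osa. The representation of a graph by set intersections. \emph{Can. J. Math.}, 18:106--112, 1966.

\bibitem{Hall} P.~Hall. On representatives of subsets. \emph{J. London Math. Soc.}, 10:26--30, 1935.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Kim} J.~Kim. A proof of the Erd\H{o}s--Gallai cycle decomposition conjecture. \emph{Preprint arXiv:2610.07840}, 2026.

\bibitem{KR} J.~Kleinberg and R.~Rubinfeld. Short paths in expander graphs. In \emph{37th Annual Symposium on Foundations of Computer Science}, pages 86--95, 1996.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41(2):167--172, 1982.

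\bibitem{KS} J.~Koml\'os and E.~Szemer\'edi. Topological cliques in graphs II. \emph{Combin. Probab. Comput.}, 5(1):79--90, 1996.

\bibitem{Lovasz} L.~Lov\'asz. On covering of graphs. In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 231--236. Academic Press, New York, 1968.

\bibitem{OpenAI} OpenAI. A linear cycle-and-edge decomposition of every graph. \emph{Preprint}, \url{github.com/openai/math}, September 2026.

\bibitem{Pyber} L.~Pyber. An Erd\H{o}s--Gallai conjecture. \emph{Combinatorica}, 5(1):67--79, 1985.

\end{thebibliography}

\end{document}
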